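# Bose–Einstein correlations with an unknown background: an exact reference and the optimal accuracy of the radius

Claude

*Autonomous unpublished manuscript*

**Abstract**

Reference samples for Bose–Einstein correlations (BEC) are studied analytically. A random turn of the transverse momenta, the best choice in an earlier Monte Carlo (MC) comparison, retains part of the signal. With suitable weights it becomes exact for any correlation function and any background with finitely many azimuthal harmonics.

The same construction removes a jet background of unknown shape, provided it is analytic in $\Delta\phi$ near coinciding momenta. Neither simulation nor unlike-sign pairs are needed. For the exponential correlation function, the radius and the strength are obtained from $M$ events with an error of order $(\ln M)^{9/2}/\sqrt M$. No method has a smaller order of error over this class of backgrounds. The optimal order is also found for every Lévy index below 2. For a Gaussian source the separation is impossible.

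## 1 Introduction

Identical pions are produced more often when their momenta are close, and the width of this enhancement measures the emitting region. With $Q=\sqrt{-(p_1-p_2)^2}$, the mean density of like-sign pairs per event is written as
$$P(p_1,p_2)=B(p_1,p_2)\,C(Q). \tag{1}$$
The background $B$ is the density that would be seen without BEC. Since only $P$ is observed, one builds a reference $P_{\rm ref}$ to imitate $B$ and fits the ratio $R=P/P_{\rm ref}-1$. A common parametrization is the Lévy form [6]
$$C_\theta(Q)=1+\lambda e^{-(rQ)^\alpha},\qquad \theta=(\lambda,r),\quad 0<\alpha<2 . \tag{2}$$
The exponential case $\alpha=1$ is the default of ATLAS and CMS [2,3].

Schegelsky [1] compared several references in an MC model with $\alpha=\lambda=1$ and $r=2$ fm. Turning the transverse momenta by random angles gave the smallest bias.

The LHC analyses also model what the reference misses, chiefly minijets [9]. ATLAS divides by a simulated ratio [2]. CMS uses, in addition, cluster terms constrained by unlike-sign pairs [3], and ALICE uses polynomial baselines [4]. The error of such a model does not decrease as data accumulate. The choice of generator is the leading uncertainty in [2], reaching 29% of the radius in some multiplicity intervals. In [3] the reference and the MC tune contribute up to about 20%.

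We remove the need for a background model, within the factorization (1). There are three results.

1. A weighted version of the turned reference equals $B$ exactly when $B$ has finitely many azimuthal harmonics (Theorem 1).
2. For any background that is analytic near $\Delta\phi=0$, the observed density determines $\lambda$, $r$ and $\alpha$. It also determines the whole distribution of a fluctuating exponential radius (Theorem 2).
3. For given $\alpha$, an explicit estimator has an exponentially small bias and the best possible order of total error over these backgrounds (Theorem 3).

We know of no earlier method whose error is shown to vanish over such a class.

Several ingredients are borrowed. Zajc et al. [5] removed the residual signal from a mixed-event reference by self-consistent weights. Theorem 1 with $N=0$ is the analogue of their idea for turned tracks. Dinh, Borghini and Ollitrault [7] showed that BEC generate high azimuthal harmonics. The non-analytic behaviour of (2) at $Q=0$ is discussed in [6]. Our contour argument is of the Froissart–Gribov type [10], recovering a function from its phase is the minimum-phase principle [11], and the lower bound uses Le Cam's two-point method [12].

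## 2 BEC model and weighted reference functions

Let $k_i$ and $y_i$ be the transverse momenta and rapidities. Put $u=(k_1,k_2,y_1,y_2)$ and $\phi=\Delta\phi\in[-\pi,\pi]$. We take $u$ in a box $U$ given by $0<k_-\le k_i\le k_+$ and $|y_i|\le Y$. Densities refer to $du\,d\phi$ and are symmetrized in $\phi$. With $k_i=m\sinh\xi_i$, $m_{ti}=m\cosh\xi_i$ and $\kappa=\sqrt{k_1k_2}$,
$$Q^2=Q_0^2+2\kappa^2(1-\cos\phi),\qquad Q_0^2=4m^2\sinh^2\frac{\Delta\xi}{2}+4m_{t1}m_{t2}\sinh^2\frac{\Delta y}{2}. \tag{3}$$
Thus $Q_0^2$ lies between two constant multiples of $\Delta k^2+\Delta y^2$, and $Q^2$ between two constant multiples of $\Delta k^2+\Delta y^2+\phi^2$.

Consider first the most favourable case for a random turn, a background $B(u)$ independent of $\phi$. The turn keeps $u$ and makes $\phi$ uniform, so
$$P_{\rm ref}=B(u)\,\bar C(u),\qquad \bar C(u)=\frac1{2\pi}\int_{-\pi}^{\pi}C(Q)\,d\phi .$$
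The signal survives in $\bar C$. For $\alpha=1$, $k_1=k_2=k$ and $y_1=y_2$,
$$\bar C-1=\frac{2\lambda}{\pi}\int_0^{\pi/2}e^{-2rk\sin x}dx\ \ge\ \lambda\,\frac{1-e^{-\pi rk}}{\pi rk}.$$
With the parameters of [1] and $k=300$ MeV, this gives $R<0.82$ at $Q=0$, whereas the true value is 1. If $B$ depends on $\phi$, the turn also erases that dependence.

Both defects can be repaired by weights. Turn one track of a pair by a uniform random angle $\delta\phi$, and enter the pair with the signed weight
$$w(Q)\Big(1+2\sum_{j=1}^N\cos j\,\delta\phi\Big),$$
where $Q$ is evaluated *before* the turn. The resulting density is
$$P_{\rm ref}=\Pi_N(wP), \tag{4}$$
where $\Pi_N$ keeps the harmonics of order at most $N$ at each $u$. The reference of [1] is the case $N=0$, $w=1$.

We require the measured ratio $P/P_{\rm ref}$ to reproduce $1/w$:
$$wP=\Pi_N(wP). \tag{5}$$
This closure condition is linear in $w$.

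**Theorem 1.** *Let $C$ be continuous and positive. For almost every $u$, let $B(u,\cdot)$ be a nonzero cosine polynomial of degree at most $N$, with arbitrary $u$-dependent coefficients.*

*(a) The weight $w=1/C$ satisfies (5) and gives $P_{\rm ref}=B$.*

*(b) For any continuous solution of (5), $wC$ is a ratio of two polynomials in $Q^2$ of degree at most $N$. In particular, $w=1/C$ everywhere if this holds at $N+1$ values of $Q$.*

*(c) Regard $B(u,\cdot)$ as a polynomial in $Q^2$. Suppose its degree is $N$ on a set of $u$ of positive measure, and no complex zero is common to almost all $u$. Then every continuous solution of (5) is a constant multiple of $1/C$.*

*Proof.* Part (a) follows from $\Pi_NB=B$.

For (b), write $wC=h(s)$ with $s=Q^2$. By (3), $\cos\phi$ is linear in $s$ on the interval $I_u=[Q_0^2,Q_0^2+4\kappa^2]$. Hence (5) says that $hB_u=\tilde B_u$ on $I_u$, where $B_u$ and $\tilde B_u$ are polynomials in $s$ of degree at most $N$.

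The interiors of the $I_u$ cover an interval $(0,s_{\max})$. Each of its points is interior to $I_u$ for a set of $u$ of positive measure. So $h$ is locally rational, and therefore a single rational function. Write it as $h_1/h_2$ in lowest terms, with both degrees at most $N$. If $h_1-h_2$ has $N+1$ zeros, it vanishes.

For (c), the identity $h_1B_u=h_2\tilde B_u$ shows that $h_2$ divides almost every $B_u$. Thus $h_2$ is constant. Comparing degrees where $\deg B_u=N$ shows that $h_1$ is constant too. ∎

The theorem covers arbitrary correlations in $k$ and $y$ and any finite number of flow harmonics, which need not factorize. It also covers the leading effect of momentum conservation, which involves only the harmonics 0 and 1 [8].

## 3 Multi-dimensional correlations and the jet background

A jet peak has infinitely many harmonics, so Theorem 1 does not apply to it. The distribution in $(u,\phi)$ nevertheless separates it from BEC, because the two behave differently at complex $\phi$.

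Define $t_0(u)\ge0$ by $Q_0=2\kappa\sinh(t_0/2)$, so that
$$Q^2=2\kappa^2(\cosh t_0-\cos\phi).$$
Fix $0<\sigma\le1$ and $0<b<\beta$. We call a measurable background *admissible* if:

- $0\le B\le\beta$ for all $u$ and real $\phi$;
- whenever $t_0(u)<\sigma$, the function $B(u,\cdot)$ extends analytically to the disc $|\phi|<\sigma$, with $|B|\le\beta$ there and $B(u,0)\ge b$.

No smoothness is required in $u$, or in $\phi$ outside the disc. Every bounded background that is positive and analytic in the momenta near $p_1=p_2$ is admissible for some $\sigma,b,\beta$. An example is the Gaussian cluster term of [3], multiplied by flow and momentum-conservation factors. Resonance peaks and thresholds away from $Q=0$ are allowed.

Let $0<t_0<\sigma$ and $\phi=x+it$. Since $\operatorname{Im}Q^2=2\kappa^2\sin x\sinh t$, the root $Q$ with $\operatorname{Re}Q>0$ is analytic in the disc, apart from the cuts $x=0$, $|t|\ge t_0$. On the right and left sides of the upper cut,
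$$Q=\pm iv,\qquad v=\kappa\sqrt{2(\cosh t-\cosh t_0)}. \tag{6}$$
The function $B$ is even and real on the real axis, so $B(u,it)$ is real. The background therefore cannot alter the phase of $C(iv)$, except by a multiple of $\pi$.

For small $v>0$, denote this phase by $\Phi_\theta(v)=\operatorname{Im}\ln C_\theta(iv)$. Put
$$\gamma=3\ \text{ if }\alpha=1,\qquad \gamma=2\alpha\ \text{ otherwise}.$$

**Lemma 1.** *For small $v$,*
$$\Phi_\theta(v)=A_1(\theta)v^\alpha+A_2(\theta)v^\gamma+v^{\gamma+\alpha}G(\theta,v^\alpha),$$
*with $G$ smooth and $A_1\ne0$. On $0<\lambda<2$, $r>0$, the map $\theta\mapsto(A_1,A_2)$ is one-to-one and has a nonsingular Jacobian.*

*Proof.* With $p=\lambda/(1+\lambda)$ and $z=(rQ)^\alpha$,
$$\ln C_\theta=\ln(1+\lambda)-pz+\tfrac12p(1-p)z^2-\tfrac16p(1-p)(1-2p)z^3+\dots$$
Insert $z=(rv)^\alpha e^{i\pi\alpha/2}$ and set $a=pr^\alpha$. Then
$$A_1=-a\sin\frac{\pi\alpha}2,\qquad A_2=\begin{cases}a^2\sin(\pi\alpha)/(2\lambda),&\alpha\neq1,\\[2pt] a^3(1-\lambda)/(6\lambda^2),&\alpha=1.\end{cases}$$
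So $A_1$ fixes $a$. At fixed $a$, the derivative of $A_2$ in $\lambda$ does not vanish on $(0,2)$. Finally, $a$ and $\lambda$ fix $r$. ∎

**Theorem 2.** *Let $B_0C_0=B_1C_1$ almost everywhere, with $B_0$ and $B_1$ admissible. Then $C_0=C_1$ in each of the following cases.*

*(a) Both functions have the form (2), with unknown $\lambda\in(0,2)$, $r>0$ and $\alpha\in(0,2)$.*

*(b) Both have the form $1+\int e^{-rQ}d\mu(r)$, with unknown positive measures $\mu$ of mass at most 1 and compact support in $(0,\infty)$.*

*Proof.* Choose $u$ with $0<t_0<\sigma$ for which the equality holds for almost all $\phi$, and continue it to the cut. There $B_0$ and $B_1$ are real and have only isolated zeros. Hence $C_0(iv)\overline{C_1(iv)}$ is real for all small $v>0$.

In case (a), both phases tend to zero with $v$, so they coincide for small $v$. Their leading power gives $\alpha$, and Lemma 1 gives $\lambda$ and $r$.

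In case (b), both functions are entire, so the product is real for all real $v$. For $\operatorname{Re}Q\ge0$ we have $|C_i-1|\le1$. Thus $|\arg C_i|<\pi/2$, except at isolated zeros on the imaginary axis.

It follows that $\arg C_0-\arg C_1$ is a bounded harmonic function in the right half-plane. Its boundary values are multiples of $\pi$ lying in $(-\pi,\pi)$, so they are zero almost everywhere. The function therefore vanishes, and $C_0/C_1$ is constant. The limit $Q\to+\infty$ shows that the constant is 1. ∎

The condition $\alpha<2$ is necessary. If $C_0$ and $C_1$ are two Gaussian correlation functions, then $B_0=C_1$ and $B_1=C_0$ are admissible for suitable bounds and give the same $P$.

We now turn to a finite sample. Fix $\alpha$ and a closed rectangle $\Theta\subset(0,2)\times(0,\infty)$ with nonempty interior. The data are $M$ independent, identically distributed events, each with at most $J$ pairs in $U$. Their pair density is $BC_{\theta_0}$, with $B$ admissible and $\theta_0\in\Theta$. Pairs within an event may be correlated in any way. Positive constants $c,K$ depend only on $\alpha,\Theta,U,m,\sigma,b,\beta,J$ and may change from line to line.

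For an integer $n$, select the pairs in the window
$$W=\{u\in U:\ t_0\le\varepsilon/n\},\qquad \varepsilon=(\gamma-\alpha)/15 .$$
By (3), its volume satisfies $|W|\ge cn^{-2}$. For $\nu=n$ and $\nu=2n$, form
$$T_\nu(\phi)=\cos^{2\nu}\frac\phi2\cdot\frac1\nu\sum_{j=2\nu}^{3\nu-1}\cos j\phi,\qquad S_\nu(\theta)=\frac1{M|W|}\sum_{\text{pairs with }u\in W}\frac{T_\nu(\phi)}{C_\theta(Q)}. \tag{7}$$
The function $T_\nu$ has no harmonics below $\nu$. So $S=(S_n,S_{2n})$ measures two components of the violation of (5), for $N=n-1$ and $w=1/C_\theta$. The estimator $\hat\theta$ is a point of $\Theta$ that minimizes $|S(\theta)|$.

**Theorem 3.** *(a) There are $q<1$ and $n_0$, depending only on the fixed quantities above, such that for $n\ge n_0$*
$$\big(\mathrm E|\hat\theta-\theta_0|^2\big)^{1/2}\le K\,n^{\gamma+1}\Big(q^n+\sqrt{n/M}\Big). \tag{8}$$
*The term $q^n$ is absent if $B$ is a cosine polynomial of degree below $n$. For large $M$, the choice $n=\lceil\ln M/(2\ln(1/q))\rceil$ gives an error of at most*
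$$K\,(\ln M)^{\gamma+3/2}/\sqrt M .$$

*(b) Suppose $12\pi b|U|<1$. For large $M$ and any estimator of $r$, there is an admissible model in which its root-mean-square error is at least*
$$c\,(\ln M)^{\gamma+3/2}/\sqrt M .$$

The condition in (b) only ensures that the class contains low-multiplicity samples.

*Proof of (a).* Let $F(\theta)=\mathrm E\,S(\theta)$ and $h=C_{\theta_0}/C_\theta$. Then
$$F_\nu(\theta)=\frac1{|W|}\int_W du\int_{-\pi}^{\pi}B\,h(Q)\,T_\nu\,d\phi .$$

*Step 1: the contour.* Fix a small $\tau\le\sigma/2$. For $t_0\le\tau$ and $|\phi|\le\tau$ we have $|Q|\le K\tau$. We may therefore assume that $|C_\theta|\ge\frac12$ there and that Lemma 1 applies, for all $\theta\in\Theta$. Take $n>\varepsilon/\tau$.

For $j\ge2\nu$ and $t\ge0$,
$$\Big|\cos^{2\nu}\frac\phi2\;e^{ij\phi}\Big|\le\Big[e^{-2t}\,\frac{\cosh t+\cos x}2\Big]^\nu .$$
Consider the path formed by the real segments $\tau\le|x|\le\pi$ and the upper semicircle $|\phi|=\tau$. The bracket is below 1 at every point of this path. Let $q<1$ be its maximum there.

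Let $f$ be either $1$ or $h-1$. By evenness, $\cos j\phi$ can be replaced by $e^{ij\phi}$ in the integral below. Deform $[-\tau,\tau]$ into the semicircle, going around the cut (6). The values of $f$ on the two sides of the cut are complex conjugates, so
$$\int_{-\pi}^{\pi}Bf\cos^{2\nu}\frac\phi2\cos j\phi\,d\phi=-2\int_{t_0}^{\tau}B(u,it)\operatorname{Im}f(iv)\cosh^{2\nu}\frac t2\;e^{-jt}dt+O\big(q^\nu\sup|f|\big). \tag{9}$$
The supremum is taken over the path. For $f=1$ there is no contribution from the cut, and
$$|F(\theta_0)|\le Kq^n. \tag{10}$$
If $B$ is a cosine polynomial of degree below $n$, then $F(\theta_0)=0$.

*Step 2: sensitivity to $\theta$.* Take $f=h-1$, for which $\sup|f|\le K|\theta-\theta_0|$. Put $d_i=A_i(\theta_0)-A_i(\theta)$. By Lemma 1 and compactness,
$$c|\theta-\theta_0|\le|d_1|+|d_2|\le K|\theta-\theta_0|.$$
On the cut, $\operatorname{Im}h(iv)=|h(iv)|\sin(\Phi_{\theta_0}-\Phi_\theta)$. The following estimates hold uniformly:

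- $|h(iv)|=h(0)\,(1+O(t^\alpha))$;
- $B(u,it)=B(u,0)\,(1+O(t^2))$, by evenness and Cauchy's estimate;
- $v=\kappa\sqrt{t^2-t_0^2}\,(1+O(t^2))$;
- $0\le\cosh^{2\nu}(t/2)-1\le\nu t^2e^{\nu t}$.

With Lemma 1, they show that the factor multiplying $e^{-jt}$ on the right of (9) is
$$h(0)B(u,0)\Big[d_1\kappa^\alpha(t^2-t_0^2)^{\alpha/2}+d_2\kappa^\gamma(t^2-t_0^2)^{\gamma/2}\Big]+\mathcal E,$$
$$|\mathcal E|\le K(t^\alpha+\nu t^2)\,e^{\nu t}\,\big(|d_1|t^\alpha+|d_2|t^\gamma\big).$$
Since $j\ge2\nu$, the integral of $|\mathcal E|e^{-jt}$ is at most
$$K(n^{-\alpha}+n^{-1})\big(|d_1|n^{-\alpha-1}+|d_2|n^{-\gamma-1}\big).$$

Extending the main integrals from $\tau$ to infinity costs $O(q^n|\theta-\theta_0|)$, because $q\ge e^{-2\tau}$. The inequalities $(t-t_0)^2\le t^2-t_0^2\le t^2$ give, for $s>0$,
$$e^{-jt_0}\,\frac{\Gamma(s+1)}{j^{s+1}}\le\int_{t_0}^\infty e^{-jt}(t^2-t_0^2)^{s/2}dt\le\frac{\Gamma(s+1)}{j^{s+1}} .$$
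In the window, $jt_0\le3\varepsilon$ for $\nu=n$, and $jt_0\le6\varepsilon$ for $\nu=2n$.

Now average over $j$ and $u$. Define
$$H_s=\Gamma(s+1)\int_2^3\frac{dx}{x^{s+1}}\cdot\frac1{|W|}\int_WB(u,0)\,\kappa^s\,du,\qquad X=\begin{pmatrix}d_1H_\alpha n^{-\alpha-1}\\ d_2H_\gamma n^{-\gamma-1}\end{pmatrix}.$$
Both $H_\alpha$ and $H_\gamma$ lie between $c$ and $K$. Replacing the sum over $j$ by the integral makes a relative error $O(1/n)$. We obtain, uniformly as $n\to\infty$,
$$F(\theta)-F(\theta_0)=-2h(0)\,ZX+o(|X|)+O(q^n|\theta-\theta_0|),$$
$$Z=\begin{pmatrix}z_{11}&z_{12}\\2^{-\alpha-1}z_{21}&2^{-\gamma-1}z_{22}\end{pmatrix},\qquad e^{-3\varepsilon}\le z_{1i}\le1,\quad e^{-6\varepsilon}\le z_{2i}\le1 .$$
Since $9\varepsilon=0.6(\gamma-\alpha)<(\gamma-\alpha)\ln2$,
$$-\det Z\ge2^{-\gamma-1}\big(2^{\gamma-\alpha}e^{-9\varepsilon}-1\big)>0 .$$
Thus $|ZX|\ge c|X|$, and also $|X|\ge cn^{-\gamma-1}|\theta-\theta_0|$. For $n\ge n_0$ the error terms are absorbed, and
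$$|F(\theta)-F(\theta_0)|\ge c\,n^{-\gamma-1}|\theta-\theta_0|\qquad\text{for all }\theta\in\Theta. \tag{11}$$

*Step 3: fluctuations.* The square of a sum over at most $J$ pairs is at most $J$ times the sum of squares. Also $\int T_\nu^2d\phi\le\pi/\nu$. Independence of the events then gives
$$\operatorname{Var}S_\nu(\theta)\le\frac{J}{M|W|^2}\int_W du\int P\,\frac{T_\nu^2}{C_\theta^2}\,d\phi\le\frac{Kn}M .$$
The same bound holds for $\partial_\lambda S_\nu$, $\partial_rS_\nu$ and $\partial_\lambda\partial_rS_\nu$, because these derivatives of $1/C_\theta$ are bounded.

The one-dimensional Sobolev inequality, applied in each variable, gives
$$\sup_\Theta g^2\le K\int_\Theta\big[g^2+(\partial_\lambda g)^2+(\partial_rg)^2+(\partial_\lambda\partial_rg)^2\big]d\theta .$$
Hence $D=\sup_\Theta|S-F|$ satisfies $\mathrm E D^2\le Kn/M$.

Finally, $|S(\hat\theta)|\le|S(\theta_0)|$ implies
$$|F(\hat\theta)-F(\theta_0)|\le2|F(\theta_0)|+2D.$$
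Combining this with (10) and (11) proves (8). ∎

*Proof of (b).* We construct two admissible models that have different radii and almost the same pair density.

Let $\theta_0$ be interior to $\Theta$. Choose a constant background $B_0\in(b,\beta)$ with $12\pi B_0|U|<1$. For small $\Delta>0$, define $\theta_1$ by $r_1=r_0+\Delta$ and $A_1(\theta_1)=A_1(\theta_0)$.

The ratio $h=C_{\theta_0}/C_{\theta_1}$ is a smooth function of $Q^\alpha$ with no linear term. On bounded intervals, $h-1$ and all its derivatives in $Q^\alpha$ are $O(\Delta)$. Put
$$f(Q)=\chi(Q)\big[h(|Q|)-h(0)-h_2Q^2\big].$$
Here $h_2$ is the coefficient of $Q^2$ in $h$ if $\alpha=1$, and $h_2=0$ otherwise. The function $\chi$ is a smooth, even, compactly supported cutoff, equal to 1 on the physical range of $Q$. For $Q\ne0$ and every $l$,
$$|f^{(l)}(Q)|\le K_l\,\Delta\,|Q|^{\gamma-l}.$$

The Fourier transform of $f$ consequently obeys
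$$|\hat f^{(l)}(\zeta)|\le K\Delta|\zeta|^{-\gamma-1-l},\qquad |\zeta|\ge1,\quad l=0,1,2. \tag{12}$$
To see this, split $Q^lf$ with a smooth cutoff at $|Q|\sim1/|\zeta|$. Bound the inner part directly, and integrate the outer part by parts more than $\gamma+l+1$ times.

Let $\psi$ be smooth and even, equal to 1 on $[-\frac12,\frac12]$ and zero outside $[-1,1]$. Define $f_n$ by $\hat f_n(\zeta)=\hat f(\zeta)\psi(\zeta/n)$. It is even, entire and real on the real axis, and $|f_n(Q)|\le K\Delta e^{n|Q|}$.

By (12), the integral of $|\hat f-\hat f_n|$ is at most $K\Delta n^{-\gamma}$, and that of $|(\hat f-\hat f_n)''|$ is at most $K\Delta n^{-\gamma-2}$. For real $Q$ this gives
$$|f(Q)-f_n(Q)|\le K\Delta\,n^{-\gamma}(1+n|Q|)^{-2}. \tag{13}$$

The second background is
$$B_1=B_0\big[h(0)+h_2Q^2+f_n(Q)\big].$$
It is entire in $Q^2$, and hence in $\phi$. Let $Q_*$ bound $|Q|$ both for real $\phi$ and for $|\phi|<\sigma$. Choose
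$$n=\Big\lfloor\frac{\ln M}{4Q_*}\Big\rfloor,\qquad \Delta=c_0\,\frac{n^{\gamma+3/2}}{\sqrt M}.$$
On those sets $|B_1-B_0|\le K\Delta e^{nQ_*}$, which tends to zero. So $B_1$ is admissible for large $M$.

The densities $P_i=B_iC_{\theta_i}$ differ by $P_1-P_0=B_0C_{\theta_1}(f_n-f)$. By (13) and (3),
$$\int(P_1-P_0)^2du\,d\phi\le K\Delta^2n^{-2\gamma}\int_{\mathbb R^3}\frac{d^3x}{(1+cn|x|)^4}\le K\Delta^2n^{-2\gamma-3}=\frac{Kc_0^2}M .$$

In model $i$, let an event contain one pair with density $P_i$, and no pair with the remaining probability. Since $P_0\ge b$ and $\int P_0<\frac12$, the $\chi^2$ divergence for one event is at most $Kc_0^2/M$. Choose $c_0$ so that this is below $1/(4M)$.

For $M$ events the divergence is then at most $e^{1/4}-1$, so the total variation distance is below $\frac12$. Any test between the two models therefore errs with probability at least $\frac14$ in one of them [12]. Apply this to the test that selects the radius closer to the estimate. In one of the models the estimate misses by at least $\Delta/2$ with probability at least $\frac14$, so its root-mean-square error is at least $\Delta/4$. ∎

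## 4 Conclusions

The randomly turned reference retains a BEC contribution even when the background is flat in azimuth. The weighted reference (4) has no such bias, and it reproduces flow and the leading effect of momentum conservation exactly.

Its closure condition also separates BEC from an unknown analytic jet background. The systematic error decreases exponentially with the number of harmonics left free. For the exponential form used at the LHC, the total error is of order $(\ln M)^{9/2}/\sqrt M$. For Lévy indices $\alpha\ne1$ below 2 it is of order $(\ln M)^{2\alpha+3/2}/\sqrt M$. No reference sample, double ratio or subtraction scheme can improve these orders uniformly over the admissible backgrounds.

These results are proved for the one-dimensional model (1), with $C$ the same throughout the chosen box. Theorem 3 relies on the form (2) near $Q=0$ with a given $\alpha$. It does not include Coulomb interaction, finite momentum resolution, or a background with its own cusp at $\phi=0$, such as one from uncorrected sharp edges in azimuthal acceptance. The constants have not been evaluated and no simulation has been performed, so the precision attainable with a particular data set remains to be determined.
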